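# Optimal Adaptive Estimation by Gibbs Sampling in Mixture of Normals Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Posteriors in mixture of normals models contract at nearly optimal adaptive rates, but what applications report is the output of a Markov chain. We ask whether this output has the same rates. If the bandwidth is sampled with the other parameters, it need not. Started from one cluster, the usual samplers have a worst-case error over a smoothness ball that decays only logarithmically in any polynomial or quasi-polynomial number of iterations.

If the bandwidth is held fixed, the usual Gibbs samplers for Dirichlet process mixtures attain the bias-variance bound up to a log factor, from every initial partition and in every fixed dimension. For a concentration parameter matched to the bandwidth, $n^9$ iterations suffice. For any constant concentration parameter, quasi-polynomially many suffice, provided the discrete variables have few categories. Selecting among polylogarithmically many chains gives, in polynomial time, the optimal adaptive rate for mixed discrete-continuous distributions with anisotropic smoothness and growing supports. No bound on mixing times is used.

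**Keywords:** Bayesian nonparametrics, Dirichlet process, Gibbs sampler, computational complexity, adaptive rates, discrete-continuous distribution.

## 1. Introduction

Two facts are usually offered in support of Bayesian mixtures of normals. The first is statistical: the posterior contracts at the minimax rate up to a log factor, without knowledge of the smoothness (Kruijer, Rousseau and van der Vaart, 2010; Shen, Tokdar and Ghosal, 2013). Norets and Pelenis (2018) extended this to data with continuous and discrete coordinates, where the discrete supports may grow with the sample size. The second is computational: simple Gibbs samplers are available (Escobar and West, 1995; Neal, 2000).

These facts have not been connected. The rate theorems, like the more recent ones of Ascolani (2026) and Norets and Stenborg Petterson (2026), concern the exact posterior. For a mixture, this is a multimodal distribution on partitions whose number of clusters grows as a power of the sample size $n$. We know of no result showing that the usual samplers deliver a nonparametric rate in subexponential time. This paper addresses that question and has two main results.

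First, the standard practice of sampling the bandwidth can destroy the rate. After $T$ iterations from a single cluster, the worst-case error over $\beta$-smooth densities is at least of order $\{\sqrt{\log n}\,\log(nT)\}^{-\beta}$. This holds for the Dirichlet process and for the prior of Norets and Pelenis.

Second, the bandwidth is the only source of exponential slowdown. At a fixed bandwidth, the conditional and the collapsed Gibbs samplers for a Dirichlet process mixture reach the bias-variance bound from any initial partition. The time is polynomial if the concentration parameter is suitably large. It is $\exp\{(\log n)^c\}$ for any constant concentration parameter, if the discrete variables have at most polylogarithmically many values. Running one chain per dyadic bandwidth and selecting by penalized likelihood yields the optimal adaptive rates.

Earlier guarantees for posterior computation use approximate normality (Belloni and Chernozhukov, 2009), local log-concavity with a good initial value (Nickl and Wang, 2024), or a symmetric two-component model (Mou et al., 2019). On the negative side, Tosh and Dasgupta (2014) construct data on which the Gibbs sampler for finite mixtures mixes slowly, and Bandeira et al. (2023) exhibit barriers for Gaussian priors in regression. Our lower bound is a barrier argument of the latter kind. Mixtures can also be fitted by convex programming (Koenker and Mizera, 2014), but our subject is the samplers that Bayesian practice uses.

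The upper bounds start from the observation that a Markov chain is locally stationary at most iterations, even if it is far from mixing. We take this idea from Liu et al. (2024); see also Balasubramanian et al. (2022). The log likelihood is concave in the mixing measure (Lindsay, 1983), so one may hope that local stationarity forces near optimality. The obstacle is the prior, which resists the creation of many clusters at once. For a large concentration parameter, an identity between two full conditionals removes this obstacle. For a constant one, we show that the fit cannot be improved much inside any window containing polylogarithmically many components. We then prove that such window-by-window optimality implies global optimality. This last step is analogous to stable splittings in domain decomposition (Toselli and Widlund, 2005).

Section 2 sets out the framework. Section 3 contains the lower bound and Section 4 the upper bounds. Auxiliary results are proved in the Appendix.

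## 2. Preliminaries and Notation

An observation is $z=(y,x)$ with $x\in\mathbb R^{d_x}$ and $y\in\mathcal Y=\prod_{j=1}^{d_y}\mathcal Y_j$, where $\mathcal Y_j=\{(k-1/2)/N_j:1\le k\le N_j\}$. The dimension $d=d_x+d_y$ is fixed, and the $N_j$ may depend on $n$. Densities are taken with respect to counting measure in $y$ and Lebesgue measure in $x$. The sample $Z_1,\dots,Z_n$ is i.i.d. from $p_0$. We write
$$L(p)=\sum_i\log p(Z_i),\qquad h^2(p,q)=\int(\sqrt p-\sqrt q)^2 .$$
Recall that $h^2(p,q)\le\|p-q\|_1\le 2h(p,q)$.

A latent vector in $\mathbb R^d$ becomes an observation when each of its first $d_y$ coordinates is rounded to the nearest point of $\mathcal Y_j$. For $\sigma\in(0,\infty)^d$, let $k_\mu(z)$ be the density of a rounded $N(\mu,\operatorname{diag}\sigma^2)$ vector. Put
$$p_{G,\sigma}=\int k_\mu\,G(d\mu),\qquad B(\sigma)=\inf_G h^2(p_{G,\sigma},p_0),\qquad K(\sigma)=\prod_j\sigma_j^{-1}.$$
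Thus $B$ is a squared bias and $K/n$ a variance. The function $B$ is nondecreasing in each $\sigma_j$.

**Definition 2.1.** For $\beta\in(0,\infty)^d$, the class $\mathcal H(\beta,M)$ consists of the densities obtained by rounding a latent density $f$ such that, for every $j$,
$$\int_{|\omega_j|>r}\big|\widehat{\sqrt f}(\omega)\big|^2d\omega\le Mr^{-2\beta_j}\quad(r>0),\qquad \int\big|\partial_j f^{1/(2\beta_j)}\big|^{2\beta_j}\le M\quad\text{if }\beta_j\ge1 .$$

The first condition is anisotropic smoothness of $\sqrt f$. The second bounds a moment of the score.

For $J\subset\{1,\dots,d_y\}$, let $N_J=\prod_{j\in J}N_j$ and $1/\beta_{J^c}=\sum_{j\notin J}1/\beta_j$. The benchmark rate is
$$\Gamma_n=\min_J\,(N_J/n)^{1/(2+1/\beta_{J^c})}.$$
It is the solution of
$$n\Gamma_n^2=\prod_{j\le d_y}\min\{N_j,\Gamma_n^{-1/\beta_j}\}\prod_{j>d_y}\Gamma_n^{-1/\beta_j}.\tag{2.1}$$
Norets and Pelenis (2018, Theorem 3.1) show that $\Gamma_n$ is a minimax lower bound in total variation. Their hypotheses add smooth bumps of height $O(\Gamma_n)$ and widths at least $\Gamma_n^{1/\beta_j}$ to a smooth density that is constant on the unit cube. These lie in $\mathcal H(\beta,M)$ for large $M$.

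Throughout, $\ell=\log n$, statements hold for all large $n$, and $\phi$ is the standard normal density. The constant $C$ may change from line to line, also in exponents. It depends only on the constants in the assumptions.

## 3. Lower Bounds for Samplers That Update the Bandwidth

In this section $d=d_x=1$, and $G$ and $\sigma$ are a priori independent. The prior on $G$ is one of the following, with atoms drawn from a positive continuous density:

- a Dirichlet process with fixed concentration $a$;
- the prior of Norets and Pelenis, with $m\geq2$ components, Dirichlet$(a/m,\dots,a/m)$ weights, and $\Pi(m)\propto\exp\{-a'm(\log m)^{\tau_1}\}$, $\tau_1\ge0$.

The prior on $\sigma$ has a positive continuous density, with $\Pi(1.3s\le\sigma\le1.4s)\ge e^{-C/s^2}$ for small $s$. Inverse gamma priors on $\sigma$ or $\sigma^2$, log-normal priors and half-Cauchy priors all qualify.

Let $\theta_i$ be the mean of the component to which $Z_i$ is allocated. We call a chain on $(G,\theta,\sigma)$ *local* if each step preserves the posterior and either changes $\sigma$ by a factor of at most two or draws $\sigma$ from its full conditional given $\theta$. Arbitrary moves at fixed $\sigma$ are allowed, including split-merge and reversible jump moves. The chain starts with all observations in one cluster and with the other variables drawn from their conditional posterior.

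**Theorem 3.1.** *Fix $\beta>0$. There is $c>0$ such that for each $T\le\exp(n^{1/4})$ there is $\omega\ge1$ with the following property. If*
$$p_0(x)=\phi(x)\{1+\tfrac12\omega^{-\beta}\sin\omega x\},$$
*then for any local chain, with probability at least $1-C/n$, every convex combination $p$ of its first $T$ sampled densities satisfies*
$$\|p-p_0\|_1\ge c\,\{\sqrt{\log n}\,\log(nT)\}^{-\beta}.$$

These densities lie in one class $\mathcal H(\beta,M)$. Indeed, $\sqrt{p_0}-\sqrt\phi$ and its $r$th derivative have $L_2$ norms $O(\omega^{-\beta})$ and $O(\omega^{r-\beta})$, and the score is $O(1+|x|)$ when $\beta\ge1$. So the target rate is $n^{-\beta/(2\beta+1)}$, while any polynomial accuracy requires $\exp(n^{c'})$ iterations for some $c'>0$.

*Proof.* For a large constant $M_1$, put
$$s=\frac1{M_1\log(nT)},\qquad \omega=\frac{\sqrt{2(\beta+2)\ell}}{s},\qquad \kappa=\tfrac12\omega^{-\beta},\qquad J=\Big\lfloor\frac1{100s}\Big\rfloor .$$
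If $\sigma\ge s$, then
$$\Big|\int p_{G,\sigma}(x)\sin\omega x\,dx\Big|\le e^{-s^2\omega^2/2}=n^{-\beta-2}.\tag{3.1}$$
In contrast, $\int p_0\sin\omega x\,dx\ge\kappa/3$ and $\kappa\ge n^{-\beta}$. It therefore suffices to show that the chain keeps $\sigma\ge s$.

Let $Q$ be the unnormalized posterior
$$Q(dG,d\theta,d\sigma)=\Pi(dG,d\sigma)\prod_i\frac{k_{\theta_i}(Z_i)\,G(d\theta_i)}{\phi(Z_i)} .$$
Let $\mathbb E$ denote expectation under the Bayesian model, in which the data are generated from the prior. For any event $\mathcal A$ involving the state and the data, Fubini's theorem gives
$$E_0Q(\mathcal A)=\mathbb E\Big[1_{\mathcal A}\prod_i(1+\kappa\sin\omega Z_i)\Big].\tag{3.2}$$

*The barrier.* Put $v^2=n^{-1}\sum_i(Z_i-\theta_i)^2$. We bound the mass of three sets.

Let $\mathcal A_1$ be the set where $s\le\sigma<2s$ and the $J$ largest weights sum to less than $3/4$. Its prior probability is at most $Ce^{-cJ}$. For the Dirichlet process, stick-breaking gives the bound $(a\log4)^J/J!$, and for the other prior we use $\Pi(m>J)$. By (3.1) and (3.2), $E_0Q(\mathcal A_1)\le Ce^{-cJ}$.

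Let $\mathcal A_2$ be the rest of $\{s\le\sigma<2s\}$. Let $\mathcal D$ be the event that no union of $J$ intervals of length $8s$ contains more than half of the sample. Since $p_0\le0.6$, the Dvoretzky–Kiefer–Wolfowitz inequality gives $P_0(\mathcal D^c)\le C/n$. On $\mathcal A_2$, some such union has model probability above $0.7$. By Hoeffding's inequality and (3.2),
$$E_0[1_{\mathcal D}Q(\mathcal A_2)]\le(1+\kappa)^ne^{-0.08n}.$$

Let $\mathcal A_3=\{v<0.7\sigma\}$. Under the model, $nv^2/\sigma^2$ is $\chi^2_n$, so $E_0Q(\mathcal A_3)\le(1+\kappa)^ne^{-0.1n}$.

*The start.* Let $\mathcal A_0$ be the event of a single cluster, whose prior probability is at least $n^{-C}$. With probability $1-C/n$, the sample mean is in $[-1,1]$ and the sample variance is in $[1/2,2]$. Integrating over a $1/n$-neighborhood of the normal maximum likelihood estimate then gives $Q(\mathcal A_0)\ge n^{-C}$.

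The initial law is thus at most $n^CQ$, and by invariance so is the law at every time. Since $\kappa\to0$, the probability of visiting $\mathcal A_1\cup\mathcal A_2\cup\mathcal A_3$ in the first $T$ steps is at most
$$C/n+Tn^C(e^{-cJ}+e^{-cn})\le C/n$$
for large $M_1$.

*No jumps.* Suppose that $\sigma\ge s$ and the state avoids the three sets. Then $\sigma\ge2s$ and $v\ge1.4s$, so a step that at most halves $\sigma$ keeps $\sigma\ge s$. The conditional likelihood $\sigma^{-n}e^{-nv^2/(2\sigma^2)}$ increases on $(0,v]$. Hence a draw from the full conditional falls below $s$ with probability at most
$$\frac{1.3^n\exp\{-0.98\,n(1-1.3^{-2})\}}{\Pi(1.3s\le\sigma\le1.4s)}\le e^{-0.13n+C/s^2}\le e^{-0.1n}.$$
The same bound applies to the initial $\sigma$, for which $v^2\ge1/2$. A union bound over the steps completes the proof. ∎

## 4. Estimation Rates for Gibbs Samplers at Fixed Bandwidths

### 4.1 Model, Prior and Samplers

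We return to general $d$. Let $\mathcal S$ be the set of vectors whose coordinates are powers of two in $[1/n,1]$, and fix $\sigma\in\mathcal S$. The model is
$$G\sim DP(aH),\qquad \theta_i\mid G\sim G,\qquad Z_i\mid\theta_i\sim k_{\theta_i}.$$
Let $\pi$ be the posterior. An iteration consists of one of the following two updates.

- *Conditional update.* Draw $G\sim DP(aH+\sum_i\delta_{\theta_i})$. Then draw the $\theta_i$ independently from $k_\mu(Z_i)G(d\mu)/p_{G,\sigma}(Z_i)$.
- *Collapsed update.* Choose $i$ uniformly. Redraw $\theta$ from $\pi$, conditionally either on $\theta_{-i}$ or only on the partition of the other observations.

The update may be followed by any moves that preserve $\pi$, such as refreshing the cluster means or split-merge moves. This covers the random-scan versions of Algorithms 1–3 of Neal (2000).

The chain starts from an arbitrary partition, with cluster means drawn from their conditional posterior. Its output at time $t$ is $p^{(t)}=p_{G_t,\sigma}$, where $G_t\sim DP(aH+\sum_i\delta_{\theta_i^t})$. The usual estimate is $\bar p_\sigma=T^{-1}\sum_{t<T}p^{(t)}$.

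### 4.2 Assumptions

Fix a constant $A\ge3$ and put $R=\ell^A$.

**Assumption 4.1.** $N_j\le n^A$ for all $j$, $p_0\le n^A$, and $P_0(\|X\|_\infty>R)\le n^{-2}$.

The last condition holds for suitable $A$ if $P_0(\|X\|>x)\le Ce^{-x^\alpha}$ for some $\alpha>0$.

Let $c$ be any constant above a threshold that depends only on $d$ and $A$. We consider two regimes.

**(a) Large concentration.** $H$ has density at least $R^{-A}$ on $[-4R,4R]^d$, $a=\ell^cK(\sigma)$, and $T\ge n^9$.

**(b) Constant concentration.** $H$ has density at least $\exp(-R^A)$ on $[-4R,4R]^d$, $a>0$ is any constant, and $T\ge\exp(\ell^c)$. In addition, $N_j\le\ell^{A-2}$ and $\sigma_j\ge\ell^{-A}$ for $j\le d_y$.

For large $A$, a Student base measure qualifies in both regimes and a normal one qualifies in (b).

### 4.3 Estimation Rates

Expectations below are over the data and the sampler.

**Theorem 4.1.** *Under Assumption 4.1, in either regime and for every initial partition,*
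$$E\,\frac1T\sum_{t<T}h^2(p^{(t)},p_0)\le(\log n)^C\Big\{B(2\sigma)+\frac{K(\sigma)}n\Big\}.$$

To adapt, run one chain for each $\sigma\in\mathcal S$ that the regime permits. There are $O(\ell^d)$ such chains. Let $\hat\sigma$ maximize $L(\bar p_\sigma)-\ell^cK(\sigma)$.

**Corollary 4.1.** *Under the same assumptions,*
$$E\,h^2(\bar p_{\hat\sigma},p_0)\le(\log n)^C\min_\sigma\Big\{B(2\sigma)+\frac{K(\sigma)}n\Big\}.$$
*For every $\beta$ and $M$, the right side is at most $(\log n)^C\,\Gamma_n^2$, uniformly over $p_0\in\mathcal H(\beta,M)$ satisfying Assumption 4.1.*

The procedure does not use $\beta$ or $M$. In regime (a), it attains the lower bound of Norets and Pelenis, up to a log factor, in polynomially many Gibbs updates. Regime (b) can be compared directly with Theorem 3.1. With the same Dirichlet process and $T=\exp(\ell^c)$, the sampler that updates $\sigma$ has logarithmic worst-case error, while the fixed-bandwidth samplers are nearly optimal.

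### 4.4 Proof of the Rate Results

Write $K=K(\sigma)$ and $\mathcal E=K+nB(2\sigma)$. Choose a mixture $p^*=p_{G^*,2\sigma}$ with $nh^2(p^*,p_0)\le\mathcal E$. Let $\eta=n^{-b}$, where $b$ is a large constant depending on $d$ and $A$, and let $\mathcal Z_n=\mathcal Y\times[-R-1,R+1]^{d_x}$.

By Lemma A.2, with probability $1-C/n$ all observations have $\|X_i\|_\infty\le R$, and
$$nh^2(p_{G,\sigma},p_0)\le L(p_0)-L(p_{G,\sigma})+\ell^{c_1}K(\sigma)\quad\text{for all }G\text{ and all }\sigma\in\mathcal S,\tag{4.1}$$
$$L(p_0)-L(p^*+\eta)\le\ell^C\mathcal E .\tag{4.2}$$
Here $c_1=c_1(d,A)$, and we take $c\ge c_1$. Until Section 4.4.4, we condition on such a sample. It remains to show that the sampler's log likelihood is nearly as large as $L(p^*+\eta)$.

#### 4.4.1 Local stationarity

Write $G=W/|W|$, where $W$ is a gamma process with shape $aH$, unit rate, law $\Pi$ and total mass $|W|$. Extend $\pi$ to
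$$\pi(d\theta,dW)\propto\prod_ik_{\theta_i}(Z_i)W(d\theta_i)\;\Pi(dW).$$
Given $\theta$, $W$ is a gamma process with shape $aH+\sum_i\delta_{\theta_i}$. In particular, $|W|$ is Gamma$(n+a)$ and independent of $G$. Given $W$, the $\theta_i$ are independent, as in the conditional update. Put $f_W=\int k_\mu\,W(d\mu)$.

Let $\psi_t^2(\theta)$ be the density of the law of $\theta^t$ with respect to $\pi$. Then $\bar\psi_t^2(W)=E_\pi[\psi_t^2\mid W]$ is the density of $W_t$, drawn given $\theta^t$. Define
$$D_t=E_\pi\psi_t^2\log\psi_t^2,\qquad \delta_t=E_\pi\psi_t^2\log(\psi_t^2/\bar\psi_t^2).$$

**Lemma 4.1.** *We have $E_\pi(\psi_t-\bar\psi_t)^2\le\delta_t$ and $T^{-1}\sum_{t<T}\delta_t\le n^5/T$.*

*Proof.* The first claim is the bound of squared Hellinger distance by relative entropy. By data processing, a conditional update lowers $D_t$ by at least $\delta_t$.

For the collapsed update, use that $\pi(d\theta\mid W)$ is a product measure. Tensorization of entropy, followed by coarsening of the conditioning, gives
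$$\delta_t\le\sum_iE_\pi\psi_t^2\log\frac{\psi_t^2}{E_\pi[\psi_t^2\mid\theta_{-i},W]}\le\sum_iE_\pi\psi_t^2\log\frac{\psi_t^2}{E_\pi[\psi_t^2\mid\theta_{-i}]}.$$
Conditioning only on the partition of the other observations increases the right side further. By convexity, a collapsed update therefore lowers $D_t$ by at least $\delta_t/n$. Invariant moves do not raise $D_t$, so $\sum_t\delta_t\le nD_0$.

Every partition has prior probability at least $n^{-Cn}$. For $\mu\in[-1,1]^d$ we have $k_\mu(Z_i)\ge\exp(-CR^2n^2)$, and the marginal likelihood is at most $K^n$. Hence every partition has posterior probability at least $\exp(-\ell^Cn^3)$, and $D_0\le n^4$. ∎

We use a finite family $\mathcal I$ of disjoint cells supplied by Lemma A.1. For $I\in\mathcal I$, write $a_I=aH(I)$, $W_I=W(I)$ and $G_I=W|_I/W_I$. The lemma gives probability weights $v_I$ such that
$$q:=\sum_Iv_I\,p_{G_I,\sigma}\ge(1-1/n)(p^*+\eta)\quad\text{on }\mathcal Z_n .\tag{4.3}$$
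With (4.2), this yields
$$L(p_0)-L(q)\le\ell^C\mathcal E.\tag{4.4}$$

#### 4.4.2 Regime (a)

Take the coarse family of Lemma A.1. For large $c$, all $a_I\ge3$. Let $n_I$ count the $\theta_i$ in $I$, and put
$$\xi=\sum_Iv_I\,n_I/W_I .$$
We compute the mean of $\xi$ in two ways.

Given $\theta$, the variable $W_I$ is Gamma$(a_I+n_I)$. It is independent of all the $G_{I'}$, and hence of the weights $v_{I'}$. Since $E[n_I/W_I\mid\theta]=n_I/(a_I+n_I-1)\le1$, we get
$$E_\pi\psi_t^2\xi\le1 .$$
Given $W$, the mean of $n_I$ is $W_I\sum_ip_{G_I,\sigma}(Z_i)/f_W(Z_i)$. Therefore
$$E_\pi\bar\psi_t^2\xi=E\sum_i\frac{q(Z_i)}{f_{W_t}(Z_i)}=\frac1{n+a-1}\,E\sum_i\frac{q(Z_i)}{p^{(t)}(Z_i)} .$$

We have $\xi^2\le n^2\sum_Iv_IW_I^{-2}$. This bound is a function of $W$, so it has the same mean under $\psi_t^2\pi$ and $\bar\psi_t^2\pi$. That mean is at most $n^2$ because $a_I\ge3$. By the Cauchy–Schwarz inequality, the two means of $\xi$ differ by at most $2n\sqrt{\delta_t}$. Using $\log x\le x-1$,
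$$E[L(q)-L(p^{(t)})]\le a+2n(n+a)\sqrt{\delta_t}.$$
Average over $t$, and apply Lemma 4.1 with $T\ge n^9$ together with (4.4). This gives
$$\frac1T\sum_{t<T}E[L(p_0)-L(p^{(t)})]\le\ell^C\mathcal E.\tag{4.5}$$

#### 4.4.3 Regime (b)

Take the fine family of Lemma A.1, whose weights $v_I$ are nonrandom. For each $W$, define
$$W^*=n\sum_Iv_IG_I,\qquad V=W^*-W,\qquad \mathcal L(W)=\sum_i\log f_W(Z_i)-|W| .$$
The functional $\mathcal L$ is concave.

We split the direction $V$ into windows. Let $u$ be the convolution of $1_{[0,1]}$ with $m=\lceil b\ell\rceil$ uniform densities on $[0,1/m]$. The functions
$$u_r(\mu)=\prod_{j>d_y}u\big(\mu_j/(\ell^4\sigma_j)-r_j\big),\qquad r\in\mathbb Z^{d_x},$$
are nonnegative and sum to one. Merge all those that vanish on $[-4R,4R]^d$ into a single function. On each cell $I$, replace each $u_r$ by its value at the center of $I$.

The result is a partition of unity with at most $\ell^CK$ members. Each member is positive on at most $\ell^C$ cells. This is where we use $\sigma_j\ge\ell^{-A}$ for discrete $j$.

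The first lemma says that the sampler leaves little to gain in any one window.

**Lemma 4.2.** *There is $c_2=c_2(d,A)\ge2$ such that, with $\Delta=\ell^{c_2}$, for all $r$, $t$ and $\tau\in(0,1/4]$,*
$$P\{|W_t|\le2n,\ \mathcal L(W_t+\tau u_rV)>\mathcal L(W_t)+2\Delta\}\le Ce^{\Delta}(n^2\delta_t+e^{-2\Delta}).$$

*Proof.* We use a path argument in the manner of Jerrum and Sinclair (1989). Drop the index $t$, and let $\mathcal A$ be the set of $W$ in the statement.

Write $\pi(dW)=e^{\mathcal L(W)}\lambda(dW)$, where $\lambda\propto e^{|W|}\Pi$. Then $\pi(d\theta,dW)=\nu_W(d\theta)\lambda(dW)$, where
$$\nu_W(d\theta)=e^{-|W|}\prod_ik_{\theta_i}(Z_i)W(d\theta_i)$$
has total mass $e^{\mathcal L(W)}$. The function $\epsilon(W)=\int(\bar\psi(W)-\psi)^2d\nu_W$ satisfies $\int\epsilon\,d\lambda\le\delta$.

If $W'\ge(1-\frac1{2n})W$ and $|W'|\le|W|+1$, then $\nu_W\le6\nu_{W'}$. For such a pair,
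$$e^{\mathcal L(W)}\{\bar\psi(W)-\bar\psi(W')\}^2\le2\epsilon(W)+12\epsilon(W').\tag{4.6}$$

Let $I_1,\dots,I_k$ be the cells on which $u_r>0$. Let $U_1,\dots,U_k$ be independent and uniform on $[0,1/k]$. Define a path by $W^{-1}=W$ and
$$W^s=W+\frac sn\tau u_rV+\sum_{l\le k}U_lG_{I_l},\qquad s=0,\dots,n .$$
Consecutive points satisfy the conditions for (4.6). The last sum increases $f_W$ and has mass at most one. By concavity, for $W\in\mathcal A$,
$$\mathcal L(W^s)\ge\mathcal L(W)-1\ \text{ for all }s,\qquad \mathcal L(W^n)\ge\mathcal L(W)+2\Delta-1.\tag{4.7}$$

We claim that the image of $\lambda|_{\mathcal A}$ under $W\mapsto W^s$, averaged over $U$, is at most $e^\Delta\lambda$. The map has two stages.

First, $W$ is multiplied by $w=1-(s/n)\tau u_r\in[3/4,1]$. By the quasi-invariance of the gamma process (Tsilevich, Vershik and Yor, 2001), the image of $\lambda$ is
$$\exp\Big(-a\int\log w\,dH\Big)\lambda\le(4/3)^a\lambda .$$
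This stage leaves the $G_I$ unchanged, because $w$ is constant on each cell.

Second, each mass $W_{I_l}$ is increased by $U_l$ plus a nonnegative constant. The measure $\lambda$ is a product over these masses and the remaining variables, with density $x^{a_I-1}$ for $W_I$. After the shift, the density at $x$ is at most $kx^{a_I}/a_I$. Only $x\le4n$ occurs, so each of the $k$ coordinates contributes a factor of at most $4nk/a_I$. Since $k\le\ell^C$ and $a_I\ge\exp(-\ell^C)$, the claim holds for large $c_2$.

Finally,
$$\bar\psi(W)^2\le2\bar\psi(W^n)^2+2(n+1)\sum_{s=-1}^{n-1}\{\bar\psi(W^s)-\bar\psi(W^{s+1})\}^2 .$$
Integrate over $\mathcal A$ against $e^{\mathcal L}\lambda$, and average over $U$. By (4.7) and the claim, the first term contributes at most $2e^{1-2\Delta}e^\Delta$. By (4.6), (4.7) and the claim, the second contributes at most $Cn^2e^\Delta\delta$. ∎

The second lemma shows that the gains available in separate windows add up to a fixed fraction of the global gain, where the fraction is a negative power of $\ell$.

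Call $E=\{y\}\times Q$ a *tile* if $Q$ belongs to the grid with sides $\sigma_j/\ell$ in $\mathbb R^{d_x}$ and meets $[-R,R]^{d_x}$. There are at most $\ell^CK$ tiles. Let $n_E$ be the number of observations in $E$. Since $E_0e^{n_E}\le e^{2nP_0(E)}$, we may also assume, at a cost of probability $1/n$, that
$$n_E\le2nP_0(E)+C\ell\quad\text{for all tiles}.\tag{4.8}$$

**Lemma 4.3.** *Write $f=f_W$ and $f^*=f_{W^*}=nq$. If $|W|\le2n$ and $\tau\le1/4$, then*
$$\sum_r\{\mathcal L(W+\tau u_rV)-\mathcal L(W)\}\ge\tau\{\mathcal L(W^*)-\mathcal L(W)\}-\tau^2\ell^C\Big\{\int(\sqrt f-\sqrt{f^*})^2+\mathcal E\Big\},$$
*where $C$ does not depend on $\tau$.*

*Proof.* Put $g_r=\int k_\mu u_r(\mu)V(d\mu)$ and $g=\sum_rg_r=f^*-f$. Put $F=f+f^*$ and
$$\chi=\Big(\sum_r|g_r|/F\Big)^2\le1 .$$
We first show that, at every point,
$$\sum_r\log(1+\tau g_r/f)\ge\tau\log(f^*/f)-25\tau^2\chi.\tag{4.9}$$

If $f^*\le4f$, use $g_r\ge-f$, the bound $\log(1+x)\ge x-x^2$ for $x\ge-1/2$, and $F\le5f$.

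If $\rho=f^*/f>4$, write $g_r/f=\alpha_r-\gamma_r$ with nonnegative terms, $\sum_r\alpha_r=\rho$ and $\sum_r\gamma_r=1$. Then
$$\prod_r(1+\tau\alpha_r-\tau\gamma_r)\ge(1-\tau)(1+\tau\rho)\ge1+\tau(\tfrac34\rho-1)\ge1+4\tau(\rho^{1/4}-1)\ge\rho^\tau .$$
The last step uses convexity in $\tau$. This proves (4.9).

Sum (4.9) over the observations. The total mass terms add up exactly, so it remains to bound $\sum_i\chi(Z_i)$.

By (4.3), $h^2(q,p^*)\le2/n+2P^*(\mathcal Z_n^c)$. Also $P^*(\mathcal Z_n^c)\le2n^{-2}+2h^2(p^*,p_0)$. Hence
$$nh^2(q,p_0)\le C\mathcal E.\tag{4.10}$$
Now $nP_0(E)\le2\int_Ef^*+2\int_E(\sqrt{np_0}-\sqrt{f^*})^2$. Combining this with (4.8), (4.10) and $\chi\le1$,
$$\sum_i\chi(Z_i)\le4\sum_E\Big(\int_Ef^*\Big)\sup_E\chi+\ell^C\mathcal E .$$

Tiles with $\int_Ef^*\le1$ contribute at most $\ell^CK$. On any other tile, $F\ge1$ somewhere. Components within $\ell$ bandwidths of the tile in the continuous coordinates vary over it by a bounded factor. The other components contribute $o(1)$ to $F$ there. So $1\le\sup_EF\le C\inf_EF$, and Lemma A.3 gives
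$$\Big(\int_Ef^*\Big)\sup_E\chi\le\ell^C\Big(\int_Eg^2/F+1\Big).$$
Since $g^2/F\le2(\sqrt f-\sqrt{f^*})^2$, summing over the tiles finishes the proof. ∎

We now combine the two lemmas. Let $p=f_W/|W|$ and $\Theta=\mathcal L(W^*)-\mathcal L(W)$. Using $\log x\le x-1$ with $x=\sqrt{|W|/n}$,
$$\Theta=L(q)-L(p)+|W|-n-n\log(|W|/n)\ge L(q)-L(p)+(\sqrt{|W|}-\sqrt n)^2.\tag{4.11}$$
By (4.1) and (4.4),
$$nh^2(p,p_0)+(\sqrt{|W|}-\sqrt n)^2\le\Theta+\ell^C\mathcal E .$$
Together with (4.10), this gives $\int(\sqrt f-\sqrt{f^*})^2\le C(\Theta+\ell^C\mathcal E)$. So for some constant $c_3\geq1$, the right side in Lemma 4.3 is at least
$$\tau\Theta-\tau^2\ell^{c_3}(\Theta+\ell^C\mathcal E).$$

Take $\tau=\ell^{-c_3}/2$. Suppose that $|W|\le2n$ and no window gains more than $2\Delta$. Then the left side in Lemma 4.3 is at most $\ell^CK$, and therefore $\Theta\le\ell^C\mathcal E$. By (4.11) and (4.4), it follows that $L(p_0)-L(p)\le\ell^C\mathcal E$.

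The probability that $|W_t|>2n$ is exponentially small. Sum Lemma 4.2 over $r$, average over $t$, and use Lemma 4.1 with $c\ge c_2+1$. We obtain
$$\frac1T\sum_{t<T}P\{L(p_0)-L(p^{(t)})>\ell^C\mathcal E\}\le n^{-2}.\tag{4.12}$$

#### 4.4.4 Conclusion

Theorem 4.1 follows from (4.1), combined with (4.5) or (4.12). The exceptional events contribute $O(1/n)$ because $h^2\le2$.

For Corollary 4.1, let $\sigma$ attain the minimum in its statement. Each $\bar p_{\sigma'}$ is a mixture with bandwidth $\sigma'$. So (4.1) and the definition of $\hat\sigma$ give
$$nh^2(\bar p_{\hat\sigma},p_0)\le L(p_0)-L(\bar p_\sigma)+\ell^cK(\sigma).$$
In regime (a), apply (4.5) and the concavity of $L$. In regime (b), (4.12) and Markov's inequality show that, with probability $1-1/n$, all but a fraction $1/n$ of the draws satisfy $L(p_0)-L(p^{(t)})\le\ell^C\mathcal E$. Discarding the other draws and using concavity gives $L(p_0)-L(\bar p_\sigma)\le\ell^C\mathcal E+2$. This proves the first claim.

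For the second, take $\sigma^\circ$ from Lemma A.4 with $\varepsilon=\Gamma_n$. Choose a dyadic $\sigma$ with $\sigma^\circ/4<\sigma\le\sigma^\circ/2$. Then $B(2\sigma)\le C\Gamma_n^2$, and (2.1) gives $K(\sigma)\le(4\ell)^dn\Gamma_n^2$. If $K(\sigma)>n$, the claim is trivial. Otherwise $\sigma\in\mathcal S$. In regime (b), we also have $\sigma_j\ge1/(4\ell N_j)\ge\ell^{-A}$ for discrete $j$. ∎

## 5. Future Work

Our results concern the accuracy of the output. They do not show that the chains mix, so they do not justify posterior probabilities computed from them. We do not know whether polynomial time suffices for a constant concentration parameter, or whether regime (b) extends to polynomially growing discrete supports. It would also be useful to know whether a chain that updates the bandwidth succeeds when started from a very small one.

## Appendix

We use the classical Markov and Nikolskii inequalities. For a polynomial $P$ of degree at most $k$ on the unit cube in dimension at most $d$,
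$$\|\partial_jP\|_\infty\le2k^2\|P\|_\infty,\qquad \|P\|_\infty\le(k+1)^d\|P\|_2,\qquad \|P\|_\infty\le(k+1)^{2d}\|P\|_1.\tag{A.1}$$

### A.1 Approximating Mixtures and Likelihood Bounds

The next lemma combines moment matching (Ghosal and van der Vaart, 2001) with a positive quadrature argument due to Mhaskar, Narcowich and Ward (2001).

**Lemma A.1.** *Let $\sigma\in\mathcal S$.*

*(i) The restrictions of the densities $p_{G,\sigma}$ to $\mathcal Z_n$ can be covered by $\exp(\ell^CK)$ sets of uniform diameter at most $\eta$, where $C=C(d,A)$.*

*(ii) There is a family $\mathcal I$ of disjoint boxes in $[-4R,4R]^d$ such that, for any probability measures $G_I$ on the boxes $I$, inequality (4.3) holds with some probability weights $v_I$. The family can be chosen in either of two ways.*

- *Coarse: each box has volume at least $\ell^{-C}/K$, where $C=C(d,A)$.*
- *Fine: the boxes are cubes of side $n^{-b-d-2}$, at most $C\ell^d$ of them meet any box with sides $\sigma_j$, and the weights do not depend on the $G_I$.*

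*Proof.* Projecting a mixing distribution onto $[-2R,2R]^d$ changes a mixture with bandwidth $\sigma$ or $2\sigma$ by $o(\eta)$ on $\mathcal Z_n$. So we may assume that it is supported in this cube.

The function $\mu\mapsto k_\mu(z)$ is entire, and it is bounded by $CK$ when $|\operatorname{Im}\mu_j|\le\sigma_j$ for all $j$. By Cauchy's estimates, on any box with sides at most $\sigma_j$ it is within $o(\eta)$ of its Taylor polynomial of degree $k=\lceil C\ell\rceil$, uniformly in $z$. Thus a mixture is determined, up to $o(\eta)$, by $C\ell^d$ moments in each of at most $(CR)^dK$ boxes. Rounding these moments to precision $n^{-C}$ proves (i).

*Fine family.* The density $p^*$ is also a mixture with bandwidth $\sigma$. By Carathéodory's theorem, its moments in each box are matched by $C\ell^d$ atoms. Take the cubes of a grid of side $n^{-b-d-2}$ that contain these atoms. Moving mass within such cubes changes the mixture by $o(\eta)$, since $k_\mu(z)$ is $CnK$-Lipschitz in $\mu$.

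*Coarse family.* Divide space into boxes $Q$ with sides $\sigma_j/\lceil\ell\rceil$. Divide each side of $Q$ into $\lceil\ell\rceil^{2d+3}$ equal parts to form the cells.

At bandwidth $\sigma$, the mixing distribution of $p^*$ is $G^**N(0,3\operatorname{diag}\sigma^2)$. For each $Q$, discard the contribution of those points of $G^*$ that are more than $\ell\sigma_j$ from $Q$ in some coordinate $j$. This changes $p^*$ by $o(\eta)$. What remains on $Q$ has a density that varies by a bounded factor. Normalize it to a probability measure $\zeta$.

Let $P$ be a polynomial of degree at most $k$ with $\int P\,dG_I\ge0$ for all cells $I\subset Q$. Its negative part is at most its largest oscillation $o_P$ over a cell. By (A.1),
$$o_P\le Ck^{2d+2}\ell^{-2d-3}\int|P|\,d\zeta\le\tfrac12\int|P|\,d\zeta .$$
Hence $\int P\,d\zeta\ge\int|P|\,d\zeta-2o_P\ge0$. By Farkas' lemma, a nonnegative combination of the $G_I$ has the same moments as $\zeta$ up to degree $k$, including total mass. The solution of least norm is measurable in the $G_I$.

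*The floor.* In both cases we have weights, of total at most one, whose mixture is at least $p^*-\eta$ on $\mathcal Z_n$. Multiply them by $1-1/n$. Spread the remaining mass equally over one cell in each box of the $\sigma$-grid that meets $[-2R,2R]^d$, adding such cells to the fine family.

If $\mu$ lies in the same box as $z$, then $k_\mu(z)\ge n^{-C(d,A)}$, because $N_j\le n^A$. So the added part is at least $2\eta$ on $\mathcal Z_n$ when $b$ is large. This gives (4.3). ∎

**Lemma A.2.** *Under Assumption 4.1, with probability at least $1-C/n$, all observations satisfy $\|X_i\|_\infty\le R$, and (4.1) and (4.2) hold.*

*Proof.* The argument is of the type used by Wong and Shen (1995). The first event has probability at least $1-1/n$. Take $b$ so large that $\eta|\mathcal Z_n|\le n^{-2}$, where $|\mathcal Z_n|$ is the measure of $\mathcal Z_n$.

Each set in Lemma A.1(i) has an upper envelope $U$ with $p\le U\le p+\eta$ on $\mathcal Z_n$ for all its members $p$. So
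$$\rho_U:=\int_{\mathcal Z_n}\sqrt{Up_0}\le1-h^2(p,p_0)/2+1/n .$$
By Markov's inequality and a union bound over the sets and over $\sigma\in\mathcal S$, with probability $1-C/n$,
$$\tfrac12\{L(U)-L(p_0)\}\le n\log\rho_U+\ell^CK(\sigma)\quad\text{for all }U.$$
This gives (4.1).

For (4.2), let $\bar p=p^*+\eta1_{\mathcal Z_n}$, $w=1-\sqrt{\bar p/p_0}$ and $s=1/((A+b)\ell)$. On $\mathcal Z_n$ we have $(p_0/\bar p)^s=(1-w)^{-2s}\le e$. Using Taylor's formula for $w\le1/2$ and this bound for $w>1/2$,
$$(p_0/\bar p)^s1_{\mathcal Z_n}\le1+2sw+Cw^2 .$$
Now $E_0w\le h^2(p^*,p_0)/2$ and $E_0w^2\le2h^2(p^*,p_0)+2n^{-2}$. Applying Markov's inequality to the product over the sample gives, with probability $1-C/n$,
$$L(p_0)-L(\bar p)\le C\ell\{nh^2(p^*,p_0)+\ell\}. \qquad ∎$$

### A.2 Cutting a Mixture into Windows

A signed mixing measure can be large while its mixture is small. The next lemma shows that multiplication by a window preserves this cancellation.

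**Lemma A.3.** *In the notation of Lemma 4.3, for every tile $E$,*
$$\sup_E\sum_r|g_r|\le\ell^C\Big(\frac1{|E|}\int_Eg^2\Big)^{1/2}+n^{-2}.$$

*Proof.* Fix $y$. Absorb the discrete factors of the kernel and the factor $\prod_{j>d_y}\sigma_j^{-1}$ into $V$. Rescale the continuous coordinates so that their bandwidths equal one. Then $g=\phi*\tilde V$ for a signed measure $\tilde V$ on $\mathbb R^{d_x}$ of total variation at most $3nK$, and the tile is a cube $Q$ of side $1/\ell$.

Making the $u_r$ constant on the fine cells changed each $g_r$ by $O(n^{-b})$, so we may use the original $u_r$. At a point $x\in Q$, only a bounded number of windows have support within distance $\ell$. The others contribute $o(n^{-b})$ in total. It therefore suffices to bound a single $g_r(x)$.

The Fourier transform of $u$ is bounded by
$$\min(1,2/|\omega|)\,\min(1,2m/|\omega|)^m .$$
Hence $u_r(\mu)=\int e^{i\omega\cdot\mu}\hat u_r(\omega)\,d\omega$ with $\int|\hat u_r|\le\ell^d$. The frequencies with $\|\omega\|_\infty>2em/\ell^4$ carry mass at most $C\ell^de^{-m}$, and so contribute $o(n^{-2})$ to $g_r$ for large $b$. For the remaining frequencies, $\|\omega\|_1\le C\ell^{-3}$, and we use the identity
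$$\int\phi(x-\mu)e^{i\omega\cdot\mu}\,\tilde V(d\mu)=e^{i\omega\cdot x-|\omega|^2/2}\,g(x+i\omega).$$

The entire function $g$ is bounded by $CnK$ on the unit polydisc around the center of $Q$. On the polydisc of radius $1/2$, it is therefore within $n^{-b}$ of its Taylor polynomial $P$ of degree $k=\lceil C\ell\rceil$. Expand $P$ around $x$ and apply (A.1) on $Q$:
$$|P(x+i\omega)|\le\exp(2k^2\ell\|\omega\|_1)\sup_Q|P|\le C(k+1)^d\Big(\frac1{|Q|}\int_QP^2\Big)^{1/2}.$$
Replace $P$ by $g$ on both sides and integrate against $|\hat u_r|$. This proves the lemma. ∎

### A.3 The Bias for Smooth Distributions

**Lemma A.4.** *Let $p_0\in\mathcal H(\beta,M)$ and $0<\varepsilon\le1$. Put $\sigma_j^\circ=\max\{\varepsilon^{1/\beta_j},(\ell N_j)^{-1}\}$ for $j\le d_y$, and $\sigma_j^\circ=\varepsilon^{1/\beta_j}$ for $j>d_y$. Then $B(\sigma^\circ)\le C(\varepsilon^2+1/n)$.*

*Proof.* We use band-limited deconvolution, as in Naulet and Rousseau (2016), but apply it to $\varrho=\sqrt f$. All norms are $L_2$ norms, and products of vectors are coordinatewise. First,
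$$\|(\varrho(\cdot-t)-2\varrho)_+\|\le C\sum_j|t_j|^{\beta_j}.\tag{A.2}$$
By telescoping over the coordinates, it suffices to prove this for a shift in one coordinate $j$, with $2^{1/d}$ in place of $2$.

For $\beta_j<1$, it follows from Plancherel's identity and the first condition in Definition 2.1. For $\beta_j\ge1$, put $w=f^{1/(2\beta_j)}$. Where $\varrho(\cdot-t)>2^{1/d}\varrho$, we have $\varrho(\cdot-t)^2\le C|w(\cdot-t)-w|^{2\beta_j}$. The second condition bounds the integral of the right side by $C|t_j|^{2\beta_j}$.

Let $\chi$ be smooth, even and compactly supported, with values in $[0,1]$ and equal to one on $[-1,1]^d$. Choose a constant $\kappa>0$ so small that the Schwartz function $S$ with Fourier multiplier $\chi(\omega)(e^{\kappa^2|\omega|^2/2}-1)$ has $\int|S|\le1/2$. Put $\sigma_j=\varepsilon^{1/\beta_j}$ and $s=\sqrt2\sigma/\kappa$.

Let $\varrho_1$ be obtained from $\varrho$ by the multiplier $\chi(s\omega)$. Then $\|\varrho-\varrho_1\|\le C\varepsilon$. The function
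$$v=\varrho_1+\int S(t)\varrho(\cdot-st)\,dt$$
satisfies $\phi_{\sqrt2\sigma}*v=\varrho_1$, where $\phi_{\sqrt2\sigma}$ is the $N(0,2\operatorname{diag}\sigma^2)$ density. Its negative part obeys
$$v_-\le|\varrho-\varrho_1|+\int|S(t)|\,(\varrho(\cdot-st)-2\varrho)_+\,dt .$$
By (A.2), $\|v_-\|\le C\varepsilon$. Hence $\|\varrho-\phi_{\sqrt2\sigma}*v_+\|\le C\varepsilon$.

The square of $\phi_{\sqrt2\sigma}*v_+$ is a multiple of a normal mixture with bandwidth $\sigma$. Normalizing at most doubles the distance, and rounding does not increase it. So $B(\sigma)\le C\varepsilon^2$.

Finally, consider a discrete coordinate with $\sigma_j<(\ell N_j)^{-1}$. Replace $\mu_j$ by the rounded latent value, and $\sigma_j$ by $(\ell N_j)^{-1}$. The observation changes only if a standard normal variable exceeds $\ell/2$ in absolute value, which has probability $o(1/n)$. ∎
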